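# Clustering lower bounds from pairs of points: a correction and short proof of the universal Chernoff bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Dreveton, Gözeten, Grossglauser and Thiran [1] states that in every $k$-component mixture whose Chernoff information satisfies $C\gg\log k$, the minimax misclustering rate is at least $e^{-(1+o(1))C}$. This statement is false, so it cannot be proved at full strength. We give a counterexample, and a short proof of a universal bound that identifies exactly when the statement holds. The sharp universal bound in terms of $C$ is $\frac14e^{-2C}$. We prove the claimed exponent for all log-concave, Poisson and common-shape negative binomial mixtures, in every dimension. We also give a one-page proof of the matching Laplace upper bound of [1], with one iteration in place of order $\log n$.

## 1. Setting and results

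Let $n,k\ge2$, and let $f_1,\dots,f_k$ be probability densities with respect to a common measure. Both $k$ and the densities may depend on $n$. Given $z\in[k]^n$, we observe independent $X_i\sim f_{z_i}$. Put
$$
\operatorname{loss}(z,\hat z)=\min_{\tau\in\mathrm{Sym}(k)}\#\{i:\tau(\hat z_i)\ne z_i\},\qquad
R=\inf_{\hat z}\sup_{z\in[k]^n}\frac1n\,\mathbb E_z\operatorname{loss}(z,\hat z).
$$
The *overlap* and the *Chernoff information* of two densities are
$$
w(f,g)=\int\min(f,g),\qquad c(f,g)=-\log\inf_{0<t<1}\int f^{1-t}g^t .
$$
Let $W=\max_{a\ne b}w(f_a,f_b)$ and $C=\min_{a\ne b}c(f_a,f_b)$. We assume $C<\infty$, since otherwise the components are mutually singular and $R=0$.

Theorem 1 of [1] claims that whenever $\log k=o(C)$,
$$
R\ \ge\ e^{-(1+o(1))C}.\tag{$*$}
$$
We prove the following.

**Theorem 1.** For every mixture,
$$
\frac W4\ \le\ \frac{W(2-W)}4\ \le\ R\ \le\ (k-1)W .
$$

**Corollary 2.**

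(a) If $\log k=o(C)$, then $(*)$ holds if and only if $W\ge e^{-(1+o(1))C}$.

(b) For every mixture, $R\ge\frac14e^{-2C}$.

(c) There are two-component mixtures of bounded densities on $[0,2]$ with $C\to\infty$ and $R=(\frac14+o(1))e^{-2C}$. Hence $(*)$ is false in general, and both constants in (b) are optimal.

**Theorem 3.** Let $f,g$ be two components with $c(f,g)=C$.

(a) If $f$ and $g$ are log-concave densities on $\mathbb R^d$, then $R\ge e^{-C}/(8(1+C))$.

(b) Suppose $f$ and $g$ are product laws, and in each coordinate they are either both Poisson with positive means or both negative binomial with a common shape parameter. Then $R\ge\frac18e^{-C-4\sqrt C}$.

In both cases $(*)$ holds as soon as $C\to\infty$, with no condition on $k$ or $d$.

Part (a) includes Gaussian laws with arbitrary covariances, Laplace laws with arbitrary scales, and exponential laws. It also covers log-normal and Pareto laws, since taking logarithms of the data changes neither $R$ nor $C$. Thus Theorem 3 proves $(*)$ for every specific parametric family to which [1] applies it. Section 5 treats the algorithmic upper bounds of [1].

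### Previous work and what is new

The standard proof of a minimax clustering bound freezes most labels so that the optimal permutation is determined, and then reduces to testing one label at a time. This method appears in Gao, Ma, Zhang and Zhou [2] and in Lu and Zhou [3]. It is used in [1] and, in a compact form through Assouad's lemma, by Jana, Fan and Kulkarni [4].

Gassiat, Kaddouri and Naulet [5] compared the Bayes risks of clustering and classification, and showed that an overlap integral governs both. The role of the overlap is therefore known.

Chernoff-type lower bounds for testing go back to Shannon, Gallager and Berlekamp [6]. Sharper versions are due to Abbe and Sandon [7] for Poisson vectors in a fixed scaling, and to Zhou and Li [8] for product laws under a third-moment condition. The optimal lower bound on Chernoff information in terms of total variation is recorded by Sason [9].

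Our proof of Theorem 1 asks only whether two points lie in the same cluster. This question does not depend on the names of the labels. The proof therefore needs no frozen labels, no lemma about permutations and no asymptotics. Pair comparisons are familiar from the Rand index [10] and from community detection [11]. Here they give a short and sharp lower bound.

To my knowledge, this proof, the observation that $(*)$ fails, and the two inequalities for $w$ behind Theorem 3 are new. No result of [1] is used. Beyond elementary facts, we use only Prékopa's theorem (Section 4.1) and Bernstein's inequality (Section 5).

## 2. Proof of Theorem 1

Fix an estimator $\hat z$, and read indices modulo $n$. Let $E_i$ be the event that $z$ and $\hat z$ disagree about whether $i$ and $i+1$ lie in the same cluster. On $E_i$, every relabelling of $\hat z$ is wrong at $i$ or at $i+1$. Each index occurs in two of these $n$ pairs, so
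$$
2\operatorname{loss}(z,\hat z)\ \ge\ \sum_{i=1}^n\mathbf 1_{E_i}.\tag{1}
$$

Choose $a\ne b$ such that $f=f_a$ and $g=f_b$ have overlap $W$, so that $\|f-g\|_1=2(1-W)$. Draw the labels independently and uniformly from $\{a,b\}$. The events $z_i=z_{i+1}$ and $z_i\ne z_{i+1}$ are equally likely. Given them, $(X_i,X_{i+1})$ has the respective densities
$$
P=\tfrac12(f\otimes f+g\otimes g),\qquad Q=\tfrac12(f\otimes g+g\otimes f).
$$
The other observations are independent of $(z_i,z_{i+1},X_i,X_{i+1})$, so we may condition on them. Any test between $P$ and $Q$ errs with probability at least $\frac12\int\min(P,Q)$. Since $P-Q=\frac12(f-g)\otimes(f-g)$,
$$
\mathbb P(E_i)\ \ge\ \tfrac12\Big(1-\tfrac12\|P-Q\|_1\Big)=\tfrac12\big(1-(1-W)^2\big).
$$
The worst-case risk is at least the average risk. Taking expectations in (1) gives $R\ge W(2-W)/4\ge W/4$.

For the upper bound, take $\hat z_i\in\arg\max_a f_a(X_i)$. A point with label $a$ is misclassified with probability at most $\sum_{b\ne a}\int_{\{f_b\ge f_a\}}f_a\le(k-1)W$. ∎

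**Remark.** The argument also works if the supremum is restricted to labellings whose clusters all have size at least $\alpha n/k$, where $\alpha<1$ is fixed and $k=o(n)$. Put $\lceil\alpha n/k\rceil$ points in each cluster and run the cycle through the remaining points. The lower bound is multiplied by $1-\alpha-o(1)$.

## 3. Proof of Corollary 2

For any pair of densities, $\min(f,g)\le f^{1-t}g^t$ and the Cauchy–Schwarz inequality give the classical bounds of Chernoff and Le Cam:
$$
w\le e^{-c},\qquad e^{-2c}\le\Big(\int\sqrt{fg}\Big)^2\le\int\min(f,g)\int\max(f,g)=w(2-w).\tag{2}
$$

**(a)** Theorem 1 gives $\log R=\log W+O(\log k)$.

**(b)** Apply (2) to a pair with $c=C$. Since $x(2-x)$ increases on $[0,1]$, we get $e^{-2C}\le W(2-W)\le4R$.

**(c)** Let $k=2$ and $p=1/n$, and put
$$
f_1=(1-p)\mathbf 1_{[0,1)}+p\,\mathbf 1_{[1,2]},\qquad f_2=p\,\mathbf 1_{[0,1)}+(1-p)\mathbf 1_{[1,2]}.
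$$
By the AM–GM inequality,
$$
\int f_1^{1-t}f_2^t=(1-p)^{1-t}p^t+p^{1-t}(1-p)^t\ \ge\ 2\sqrt{p(1-p)},
$$
with equality at $t=\frac12$. Thus $e^{-2C}=4p(1-p)$, and $C\sim\frac12\log n\to\infty$.

The rule "$\hat z_i=1$ if and only if $X_i<1$" misclassifies each point with probability $p$, whatever $z$ is. Together with (b), this gives
$$
\tfrac14e^{-2C}=p(1-p)\le R\le p .
$$
So $R\sim n^{-1}$, whereas $(*)$ asserts $R\ge n^{-1/2-o(1)}$. ∎

The error in [1] is in its testing lemma (Lemma 2). The proof in its Appendix A.1 loses a factor $e^{-s}$, where $s^2$ is twice a tilted second moment of the log-likelihood ratio. The conclusion requires $s=o(C)$. In the example above, $s=\sqrt2\log\frac{1-p}p\sim2\sqrt2\,C$.

## 4. Proof of Theorem 3

Write $w=w(f,g)$ and $c=c(f,g)$. Theorem 1 gives $R\ge w/4$, so it suffices to bound $w$ from below.

### 4.1 Log-concave components

We use Prékopa's theorem [12]: if $F(x,u)$ is jointly log-concave, then $u\mapsto\int F(x,u)\,dx$ is log-concave.

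**Lemma 4.** If $f,g$ are log-concave densities on $\mathbb R^d$ and $w>0$, then
$$
e^{-c}\le w\big(1+\log(1/w)\big).
$$

*Proof.* Let $M(u)=\int\min(f,e^ug)\,dx$. Then $M(0)=w$ and
$$
w\min(1,e^u)\le M(u)\le\min(1,e^u).\tag{3}
$$
The integrand is the minimum of two log-concave functions of $(x,u)$, so it is log-concave. By Prékopa's theorem, so is $M$. A supporting line of $\log M$ at $0$ gives a number $t$ with $M(u)\le we^{tu}$ for all $u$. The left inequality in (3) forces $0\le t\le1$.

Suppose $0<t<1$. For $x,y>0$, splitting the integral at $u=\log(x/y)$ verifies the standard identity
$$
x^{1-t}y^t=t(1-t)\int_{\mathbb R}e^{-tu}\min(x,e^uy)\,du .
$$
It also holds when $xy=0$. By Tonelli's theorem and our upper bounds on $M$,
$$
e^{-c}\le t(1-t)\int_{\mathbb R}e^{-tu}M(u)\,du\le t(1-t)\int_{\mathbb R}\min\big(w,\ e^{-tu},\ e^{(1-t)u}\big)\,du .
$$
Put $A=\log(1/w)$. The last integrand equals $w$ on $[-A/(1-t),A/t]$, an interval of length $A/(t(1-t))$. The two tails contribute $w/t+w/(1-t)=w/(t(1-t))$. Hence $e^{-c}\le w(1+A)$.

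If $t=0$, then $M\le w$, and dominated convergence gives
$$
e^{-c}\le\lim_{s\downarrow0}\int f^{1-s}g^s=\int_{\{g>0\}}f=\lim_{u\to\infty}M(u)\le w .
$$
The case $t=1$ follows by exchanging $f$ and $g$. ∎

By (2), $w\ge\frac12e^{-2c}$, so $1+\log(1/w)\le2(1+c)$. Lemma 4 now gives $w\ge e^{-c}/(2(1+c))$, which proves Theorem 3(a). ∎

Lemma 4 is sharp. Two unit-scale Laplace densities centred at $\pm A$ have $w=e^{-A}$ and $e^{-c}=(1+A)e^{-A}$.

### 4.2 Poisson and negative binomial components

Let $\Lambda(t)=\log\int f^{1-t}g^t$, so that $-c\le\Lambda\le0$ on $(0,1)$. The next lemma is the tilting argument of [6], with the tilt chosen by a logarithmic barrier.

**Lemma 5.** Suppose that $f$ and $g$ are positive on the same set, and that $t^2(1-t)^2\Lambda''(t)\le s^2/2$ on $(0,1)$ for some $s>0$. Then $w\ge\frac12e^{-c-2s}$.

*Proof.* Let $t\in(0,1)$ minimise $\Lambda(t)-s\log(t(1-t))$. Under the density $q=f^{1-t}g^te^{-\Lambda(t)}$, the variable $L=\log(g/f)$ has mean and variance
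$$
\Lambda'(t)=\frac st-\frac s{1-t},\qquad \Lambda''(t)\le\frac12\Big(\frac st+\frac s{1-t}\Big)^2 .
$$
By Chebyshev's inequality, the event $-\frac{2s}{1-t}\le L\le\frac{2s}t$ has $q$-probability at least $\frac12$. On this event, both $f=qe^{\Lambda(t)-tL}$ and $g=qe^{\Lambda(t)+(1-t)L}$ are at least $qe^{-c-2s}$. Integrating over the event proves the lemma. ∎

For products of Poisson laws with means $a_j$ and $b_j$,
$$
-\Lambda(t)=\sum_j\big[(1-t)a_j+tb_j-a_j^{1-t}b_j^t\big].\tag{4}
$$
Now take a negative binomial coordinate, with mass function $\binom{x+r-1}x(1-\rho)^r\rho^x$ under $f$, and with $\rho'$ in place of $\rho$ under $g$. Its contribution to $-\Lambda(t)$ is
$$
r\big[\log(1-\rho^{1-t}\rho'^{\,t})-(1-t)\log(1-\rho)-t\log(1-\rho')\big].
$$
Expanding the logarithms gives the form (4) again, with $a_j=r\rho^j/j$ and $b_j=r\rho'^{\,j}/j$ for $j\ge1$. These series converge geometrically, so we may differentiate term by term.

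Put $m_j=a_j^{1-t}b_j^t$, $x_j=\log(b_j/a_j)$ and $\phi(y)=e^y-1-y\ge0$. Then $\Lambda''(t)=\sum_jm_jx_j^2$, and the $j$th term of (4) equals
$$
m_j\big[(1-t)\phi(-tx_j)+t\,\phi((1-t)x_j)\big]\ \ge\ \tfrac12t^2(1-t)^2m_jx_j^2 .
$$
The inequality holds because one of the two arguments of $\phi$ is nonnegative, and $\phi(y)\ge y^2/2$ for $y\ge0$. Summing gives
$$
t^2(1-t)^2\Lambda''(t)\le-2\Lambda(t)\le2c .
$$
Lemma 5 with $s=2\sqrt c$ yields $w\ge\frac12e^{-c-4\sqrt c}$. (If $c=0$, then $f=g$ and $w=1$.) This proves Theorem 3(b). ∎

## 5. The matching upper bound: one iteration suffices

The algorithm of [1] starts from a labelling $\hat z^{(0)}$. At step $t$ it fits a density to each cluster of $\hat z^{(t-1)}$, and $\hat z^{(t)}$ assigns each point to a cluster of largest fitted density. It is studied in two models, each with $d$ independent coordinates.

**(L) Laplace.** Coordinate $\ell$ of $f_a$ is Laplace with location $\mu_{a\ell}$ and scale $\sigma_{a\ell}=\Theta(1)$. The fit uses the sample mean and the mean absolute deviation about it. Put $Y_{i\ell}=X_{i\ell}$.

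**(E) Exponential family.** Coordinate $\ell$ of $f_a$ has density $h_\ell(x)e^{\theta_{a\ell}u_\ell(x)-\psi_\ell(\theta_{a\ell})}$. In cluster $a$, the statistic $Y_{i\ell}=u_\ell(X_{i\ell})$ has mean $\mu_{a\ell}$, variance $\Theta(1)$, and sub-exponential tails about its mean. The variance condition is the condition $\nabla^2\psi^*(\mu_{a\ell})=\Theta(1)$ of [1]. The fit solves $\psi_\ell'(\hat\theta_{a\ell})=\hat\mu_{a\ell}$, where $\hat\mu_{a\ell}$ is the sample mean. This is Bregman hard clustering [13].

As in the proofs of [1], constants are uniform in $n,a,\ell$. Thus in both models the noise $\varepsilon_i=Y_i-\mu_{z_i}$ satisfies $\mathbb Ee^{|\varepsilon_{i\ell}|/K}\le e$ for a constant $K$. Let $N=n/k$ and $\Delta=\max_{a,b}\|\mu_a-\mu_b\|_\infty$.

**Theorem 6.** In model (L) or (E), suppose that every cluster has at least $\alpha N$ points for a constant $\alpha>0$, and that
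$$
\log(dk)=o(N),\qquad \log k=o(C),\qquad d(1+\Delta)=O(C).
$$
Suppose that $\hat z^{(0)}$, which may depend on the data, has loss $o(N/(\Delta+\log k))$. Then with probability $1-o(1)$,
$$
\operatorname{loss}(z,\hat z^{(t)})\le ne^{-(1+o(1))C}\quad\text{for all }t\ge1 .
$$

Comparing the algorithm with an oracle that has a safety margin is a standard idea [3, 14, 1]. We show that all errors at all steps lie in one fixed small set, so no contraction argument is needed.

*Proof.* Let $m$ be the larger of $ne^{-C/2}$ and the assumed bound on the initial loss. Since $k=e^{o(C)}$ and $\Delta=O(C)$, we have $m=o(N/(\Delta+\log k))$. Call a labelling *close* if it differs from $z$ in at most $m$ places. After renaming its labels, $\hat z^{(0)}$ is close.

**Step 1: every close labelling gives accurate estimates.** There are at most $(en/m)^m$ sets $S\subseteq[n]$ with $|S|\le m$. For each such $S$ and each $\ell$, Markov's inequality gives
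$$
\mathbb P\Big(\sum_{i\in S}|\varepsilon_{i\ell}|>Kx\Big)\le e^{m-x}.
$$
Take $x=m+m\log(en/m)+\log d+\sqrt N$. This is $o(N)$, because $m\log(en/m)=m\log k+m\log(eN/m)$. By a union bound, with probability at least $1-e^{-\sqrt N}$,
$$
\max_\ell\max_{|S|\le m}\sum_{i\in S}\big(1+\Delta+|\varepsilon_{i\ell}|\big)=o(N).\tag{5}
$$

Bernstein's inequality [15, §2.8] states that an average of $r$ independent, uniformly sub-exponential variables deviates from its mean by more than $v\in(0,1]$ with probability at most $2e^{-\gamma rv^2}$, for a constant $\gamma>0$. Take $v=(\log(dk)/N)^{1/4}$. By a union bound, with probability $1-o(1)$, all $2dk$ averages of $\varepsilon_{i\ell}$ and $|\varepsilon_{i\ell}|$ over the true clusters are within $v=o(1)$ of their means.

Replacing true cluster $a$ by cluster $a$ of a close labelling adds or removes at most $m$ points. By (5), this changes the cluster's size, and its sums of $Y_{i\ell}-\mu_{a\ell}$ and $|Y_{i\ell}-\mu_{a\ell}|$, by $o(N)$. Hence there is a deterministic $\eta=o(1)$ such that, with probability $1-o(1)$, every close labelling gives
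$$
|\hat\mu_{a\ell}-\mu_{a\ell}|\le\eta\quad\text{and, in (L),}\quad|\hat\sigma_{a\ell}-\sigma_{a\ell}|\le\eta\qquad\text{for all }a,\ell.\tag{6}
$$
For $\hat\sigma$, we used that moving the centre from $\mu$ to $\hat\mu$ changes a mean absolute deviation by at most $|\hat\mu-\mu|$.

**Step 2: accurate estimates give accurate log-densities.** Under (6), the fitted and true log-densities of component $a$ in coordinate $\ell$ differ at $X_{i\ell}$ by
$$
O(\eta)\big(1+|Y_{i\ell}-\mu_{a\ell}|\big).\tag{7}
$$
In (L), this follows directly from the formula $-\log(2\sigma)-|y-\mu|/\sigma$.

In (E), dropping indices, the exponential moment bound gives, for $|s|\le1/(2K)$,
$$
\psi'(\theta+s)-\mu=\frac{\mathbb E[\varepsilon e^{s\varepsilon}]}{\mathbb E[e^{s\varepsilon}]}=s\operatorname{Var}(\varepsilon)+O(s^2).\tag{8}
$$
Since $\psi'$ is continuous and strictly increasing, $\hat\theta$ exists and $\hat\theta-\theta=O(\eta)$. By the mean value theorem, the log-densities differ by $(\hat\theta-\theta)(Y-\tilde\mu)$ for some $\tilde\mu$ between $\mu$ and $\hat\mu$. This proves (7).

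Now sum (7) over $\ell$. If $\|\varepsilon_i\|_1\le K(d+C)$, then every fitted log-density at $X_i$ is within $\delta$ of the true one, for a deterministic
$$
\delta=O(\eta)(d+d\Delta+C)=o(C).
$$

**Step 3: one small set contains all errors.** Let $B$ be the set of indices $i$ such that
$$
\|\varepsilon_i\|_1>K(d+C)\qquad\text{or}\qquad f_b(X_i)\ge e^{-2\delta}f_{z_i}(X_i)\ \text{ for some }b\ne z_i .
$$
The first event has probability at most $e^de^{-(d+C)}=e^{-C}$. For each $b$, the second has probability at most $e^{2\delta}w(f_{z_i},f_b)\le e^{2\delta-C}$. By Markov's inequality, with probability at least $1-1/C$,
$$
|B|\le nCke^{2\delta-C}=ne^{-(1+o(1))C},
$$
which is at most $m$ for large $n$.

By Step 2, an iteration started from any close labelling classifies every point outside $B$ correctly. Its output is therefore close again. By induction, all errors at all times $t\ge1$ lie in $B$. ∎

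### Deduction of the upper bounds of [1]

The hypotheses of the theorems in Sections 3.2 and 3.3 of [1] include the same condition on cluster sizes, and they imply
$$
k\log^2(dk)=o(n),\qquad d\Delta=O(C),\qquad d\sqrt k=o(C),\qquad \operatorname{loss}(z,\hat z^{(0)})=o(N/\Delta).
$$
These give the hypotheses of Theorem 6 provided $\log k=O(\Delta)$. To check this, we use $C\le\mathrm{KL}(f_1\|f_2)$, which follows from Jensen's inequality.

In (L), coordinate $\ell$ contributes to $\mathrm{KL}(f_1\|f_2)$ the amount
$$
\log\frac{\sigma_{2\ell}}{\sigma_{1\ell}}-1+\frac{\mathbb E_{f_1}|X_\ell-\mu_{2\ell}|}{\sigma_{2\ell}}=O(1+\Delta).
$$
Hence $\sqrt k=o(1+\Delta)$, and so $\log k=O(\Delta)$. **The Laplace theorem of [1] therefore follows at full strength**, and Theorem 3(a) supplies its matching lower bound.

In (E), adding the reverse divergence gives
$$
C\le\sum_\ell(\theta_{1\ell}-\theta_{2\ell})(\mu_{1\ell}-\mu_{2\ell}).
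$$
This yields $\log k=O(\Delta)$ in each of two cases.

- *The variance $\psi_\ell''$ is uniformly bounded below between $\theta_{1\ell}$ and $\theta_{2\ell}$.* Then $C=O(d\Delta^2)$, so $k^{1/4}=o(\Delta)$. The condition is automatic when the variance is monotone in the mean, as it is for every family named in [1].
- *The number of clusters is bounded.* If $\Delta\to0$ along a subsequence, then (8) gives $\theta_{1\ell}-\theta_{2\ell}=O(\Delta)$. This forces $C=o(d)$, a contradiction. So $\Delta$ is bounded below.

In both cases we recover the exponential-family upper bound of [1] as stated. For other exponential families with $k\to\infty$, we prove it with the initial condition $o(N/(\Delta+\log k))$ in place of $o(N/\Delta)$.
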